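\documentclass[a4paper,11pt]{amsart}

\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
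\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Virial expansion for Brownian hard spheres]{Virial expansion of the self-diffusion coefficient for Brownian hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Brownian hard spheres in any dimension $d\ge2$, we prove that the long-time self-diffusion coefficient has an asymptotic expansion to all orders in integer powers of the volume fraction $\varphi$. In particular, no logarithmic term appears. The coefficient of $\varphi^k$ is determined by Neumann problems for at most $k+1$ spheres. At first order, this proves the formula $1-2\varphi+O(\varphi^2)$ of colloid physics, in dimensions two and three.

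\bigskip

\noindent \textsc{MSC 2020:} 60K35, 82C22, 82C70, 35B27.

\medskip

\noindent \textsc{Keywords:} hard spheres, tagged particle, self-diffusion, virial expansion.
\end{abstract}

\maketitle

\section{Introduction}

Brownian hard spheres are the basic model of a colloidal suspension. Identical balls perform independent Brownian motions in $\Rd$, and are reflected when they touch. If the system is in equilibrium at volume fraction $\varphi$, then over large scales a tagged ball moves like a Brownian motion slowed down by a factor $\sigma(\varphi)$, called the \emph{self-diffusion coefficient}. The dynamics was constructed in \cite{ST,Tan}. Osada proved the diffusive limit \cite{Os1}, following \cite{KV,DFGW}, and showed that $\sigma$ is positive when $d\ge2$ \cite{Os2}. General background can be found in \cite{Spohn}.

This paper determines the behavior of $\sigma$ at low density. A two-body computation from the early 1980s predicts that, in dimensions two and three,
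\begin{equation}\label{e.physics}
\sigma(\varphi)=1-2\varphi+\cdots;
\end{equation}
see \cite{AF,HHK,LD}, as well as \cite{Bat} for the version with hydrodynamic interactions and \cite{BC} for a derivation by matched asymptotics. Such computations presuppose a \emph{virial expansion}, in which the term of order $\varphi^k$ comes from a problem with $k+1$ spheres. The same assumption underlies current work on three-body terms for other transport coefficients of the model \cite{OLX}. It cannot be taken for granted. For Newtonian hard spheres, kinetic theory predicts that the analogous expansion breaks down at a finite order, where logarithms appear \cite{DC}. In the Brownian case, the perturbation caused by one sphere decays like $|x|^{-d}$, which just fails to be integrable. We prove that the expansion nevertheless holds to every order. To our knowledge, not even \eqref{e.physics} had been proved before.

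The rigorous results that we know on the density dependence of such coefficients concern simpler equilibrium measures. For the symmetric exclusion process, whose equilibrium measures are products, Landim, Olla and Varadhan \cite{LOV} proved that the self-diffusion coefficient is smooth. In continuous space, Giunti, Gu, Mourrat and Nitzschner \cite{GGMN} proved that the bulk diffusion matrix is smooth for uniformly elliptic systems that are reversible under Poisson measures. There is also a large literature on dilute expansions in a \emph{frozen} random medium; see \cite{DG1} for the Clausius--Mossotti formula, \cite{DG2} for the effective viscosity, and \cite{GZ} for percolation. It does not cover our problem, where all the obstacles move.

Our proof builds on the central idea of \cite{GGMN}, which has its roots in \cite{AL,DG1}. The difference operators that add particles to a configuration commute with the gradient. They therefore turn the corrector equation into a triangular system. This system can be closed by energy estimates alone, in norms that are square-integrable in the positions of the added particles. No pointwise information on Green functions is required, and the slow decay mentioned above does no harm.

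In \cite{GGMN}, the interaction is a bounded coefficient in the equation, and a particle can be added anywhere. For hard spheres, the interaction is instead in the measure and in the shape of the configuration space. There may be no room for a new sphere, or the new sphere may be caged. We deal with this by proving matching bounds from the two sides of the variational problem. The upper bound uses polynomial test functions, centered with respect to the Gibbs measure; these form an Appell system in the sense of \cite{ADKS}.

The lower bound is the main difficulty, since it requires flows on the configuration space that are \emph{exactly} divergence-free. We construct them from two ingredients. First, a divergence-free flow of finitely many spheres can be rerouted around all the other spheres at a small cost. This step is dual to the extension of functions across holes, a familiar device in the homogenization of perforated media and percolation clusters \cite{JKO,AD}. Second, the adjoint of the difference operator satisfies the same isometry formula as for a Poisson process \cite{Last}, as long as it acts on functions that vanish on overlapping configurations.

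Our expansion is asymptotic. We do not prove that the series converges, nor that $\sigma$ is differentiable at positive density, and the model has no hydrodynamic interactions.

\section{Statement of the main results}
\label{s.statements}

Throughout, $d\ge2$ and the spheres have unit diameter. A configuration is a locally finite sum $\mu$ of Dirac masses on $\Rd$, and $x\in\mu$ means that $x$ is one of its atoms. For $Y=(y_1,\ldots,y_n)\in(\Rd)^n$, we write $\delta_Y:=\sum_i\delta_{y_i}$ and
\[
\chi_Y(\mu):=\prod_{i<j}\1_{\{|y_i-y_j|>1\}}\ \prod_{i}\prod_{x\in\mu}\1_{\{|y_i-x|>1\}} .
\]
Thus $\chi_Y=1$ when spheres can be inserted at $Y$. We write $\chi_0$ and $\chi_{0,Y}$ when the tuple is $(0)$ and $(0,y_1,\ldots,y_n)$ respectively.

For $z>0$ small enough, there is a unique hard-sphere Gibbs measure $\P$ with activity $z$ \cite[Chapter~4]{Ruelle}. It is characterized by the Georgii--Nguyen--Zessin identity \cite{NZ}: for every measurable $H\ge0$,
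\begin{equation}\label{e.GNZ}
\E\Big[\sum_{y\in\mu}H(y,\mu-\delta_y)\Big]=z\int_{\Rd}\E\big[\chi_y\,H(y,\mu)\big]\,\d y .
\end{equation}
We set $\kappa:=\E[\chi_0]$. The density of particles is then $z\kappa$, and the volume fraction is
\begin{equation}\label{e.phi}
\varphi:=2^{-d}|B_1|\,z\kappa ,
\end{equation}
where $B_1$ is the ball of unit radius. The map $z\mapsto\varphi$ is an analytic diffeomorphism near the origin, see Subsection~\ref{ss.gibbs}. We only consider $\varphi$ in a small interval $(0,\varphi_0(d)]$ on which these properties hold.

A \emph{test function} is a function $f(\mu)$ that depends only on the restriction of $\mu$ to some ball, and such that $Y\mapsto f(\delta_Y)$ is smooth on $(\Rd)^n$ for every $n$. We denote by $\nabla_xf$ its gradient in the position of the atom $x$. It is a \emph{polynomial of degree at most $N$} if it is a finite sum of terms $\sum w(y_1,\ldots,y_n)$, with $n\le N$ and $w\in C_c^\infty$, where the sum runs over $n$-tuples of distinct atoms. We fix a unit vector $\xi\in\Rd$. The self-diffusion coefficient is
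\begin{equation}\label{e.def.sigma}
\sigma(\varphi):=\inf_f\ \E\bigg[\Big|\xi-\sum_{x\in\mu}\nabla_xf\Big|^2+\sum_{x\in\mu}|\nabla_xf|^2\ \bigg|\ \chi_0=1\bigg],
\end{equation}
with the infimum taken over test functions. By isotropy, it does not depend on $\xi$. This is the usual variational formula for the limiting variance of the tagged sphere, normalized to be $1$ for a free sphere \cite{Os1,Os2}. We take it as our definition, and make no further use of the dynamics.

We begin with the first-order statement.

\begin{theorem}[First order]\label{t.first}
As $\varphi$ tends to zero,
\[
\sigma(\varphi)=1-\frac{2^{d-1}}{d-1}\,\varphi+O(\varphi^2).
\]
\end{theorem}

The coefficient equals $2$ when $d=2$ or $d=3$, which gives \eqref{e.physics}. The main result continues this expansion indefinitely.

\begin{theorem}[Virial expansion]\label{t.main}
There exist real numbers $(c_k)_{k\ge1}$, depending only on $d$, with the following property. For every $N\ge1$, there is a constant $C(N,d)<\infty$ such that for every $\varphi\in(0,\varphi_0]$,
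\begin{equation}\label{e.main}
\Big|\sigma(\varphi)-1-\sum_{k=1}^Nc_k\varphi^k\Big|\le C\varphi^{N+1}.
\end{equation}
Moreover, restricting the infimum in \eqref{e.def.sigma} to polynomials of degree at most $N$ increases it by at most $C\varphi^{N+1}$.
\end{theorem}

The number $c_k$ is obtained by solving finitely many Neumann problems for the Laplacian on the configuration space of at most $k+1$ spheres, see Remark~\ref{r.coeff}.

Section~\ref{s.setting} introduces the function spaces and describes the geometry of configurations of finitely many spheres. In Section~\ref{s.upper}, we construct upper bounds $\sigma_N\ge\sigma$ that are analytic in $z$, and compute the first-order term. In Section~\ref{s.lower}, we show that $\sigma_N-\sigma=O(z^{N+1})$ and deduce both theorems.

\section{Setting and functional framework}
\label{s.setting}

Constants $c,C\in(0,\infty)$ may depend on $d$ and on the integer indices in the statement at hand, but never on $z$. Statements are made for $z$ below a threshold with the same dependence.

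\subsection{The Gibbs measure}\label{ss.gibbs}
Being unique, $\P$ is invariant under isometries and has a trivial tail $\sigma$-algebra. By iterating \eqref{e.GNZ}, its correlation functions are
\begin{equation}\label{e.corr}
k_n(Y)=z^n\,\E[\chi_Y]\le z^n .
\end{equation}
We will use the Mayer expansion in the following form, see \cite[Chapter~4]{Ruelle} and \cite{Pen}. There are functions $U_m$ on $(\Rd)^m$, not depending on $z$, such that for $z$ small depending only on $d$, and for every measurable $\eta$ with bounded support and $|1+\eta|\le2$,
\begin{equation}\label{e.mayer}
\E\Big[\prod_{x\in\mu}(1+\eta(x))\Big]=\exp\bigg(\sum_{m\ge1}\frac{z^m}{m!}\int U_m(X)\Big(\prod_{i=1}^m(1+\eta(x_i))-1\Big)\,\d X\bigg).
\end{equation}
Moreover, $|U_m(X)|$ is at most the number of trees on $\{1,\ldots,m\}$ all of whose edges satisfy $|x_i-x_j|\le1$. There are $m^{m-2}$ trees. Rooting each of them in a given non-empty set $I\subseteq\{1,\ldots,m\}$ and integrating from the leaves, we obtain that
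\begin{equation}\label{e.tree}
\sup_{X_I}\int|U_m(X)|\,\d X_{I^c}\le C(d)^m\,m!\,,\qquad\text{where }X_I:=(x_i)_{i\in I}.
\end{equation}
The choice $\eta=-\1_{B_1}$ shows that $\kappa$ is analytic in $z$ and equals $1$ at $z=0$. This justifies the claim made after \eqref{e.phi}.

\subsection{Difference operators and vector fields}
For a function $H$ of $\mu$, we set
\[
D_yH(\mu):=H(\mu+\delta_y)-H(\mu),\qquad D_Y:=D_{y_1}\cdots D_{y_n}.
\]
No hard-core condition is imposed on the added points. If $H=H(Y,\mu)$ also depends on parameters $Y\in(\Rd)^n$, we write
\[
\|H\|^2:=\int_{(\Rd)^n}\E\big[|H(Y,\mu)|^2\big]\,\d Y ,
\]
and we view $D^jH:(Y,Z,\mu)\mapsto D_ZH(Y,\mu)$ as a function with $n+j$ parameters. Let $\cD_n$ be the space of measurable $H$ with $n$ parameters such that $\|D^jH\|<\infty$ for all $j\ge0$. Two functions are identified if, for every $j$, they agree at $(Y,\mu+\delta_Z)$ for almost every $(Y,Z,\mu)$ with $Z\in(\Rd)^j$. The space $\cD_n$ is complete. Indeed, since $H(\mu+\delta_Z)=\sum_{I}D_{Z_I}H(\mu)$, a Cauchy sequence has a subsequence that converges almost everywhere in this sense, and Fatou's lemma applies.

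We think of a tagged sphere as sitting at $x_0=0$. To let it move, we extend any function $H(Y,\mu)$ to $\bx=(x_0,Y)\in(\Rd)^{n+1}$ by
\begin{equation}\label{e.stationary}
H(\bx,\mu):=H(Y-x_0,\tau_{-x_0}\mu),
\end{equation}
where $\tau_t$ translates all atoms by $t$. For a deterministic function $w(Y)$, this gives
\[
\nabla_\bx w=\Big(-\sum_{i=1}^n\nabla_{y_i}w,\ \nabla_{y_1}w,\ldots,\nabla_{y_n}w\Big).
\]
A function $H=(H^0,\ldots,H^n)$ with values in $(\Rd)^{n+1}$ is called \emph{symmetric} if it is invariant under simultaneous permutations of $y_1,\ldots,y_n$ and of $H^1,\ldots,H^n$.

A \emph{field} is a pair $F=(F_0,F_1)\in\cD_0\times\cD_1$ of $\Rd$-valued functions. The vector $F_0(\mu)$ is attached to the tagged sphere, and $F_1(y,\mu)$ to the sphere at $y$ in the configuration $\mu+\delta_y$. Fields define elements of the weighted $L^2$ space with scalar product
\[
\langle F,F'\rangle_z:=\E[\chi_0\,F_0\cdot F_0']+z\int_{\Rd}\E[\chi_{0,y}\,F_1(y)\cdot F_1'(y)]\,\d y
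\]
and norm $\|\cdot\|_z$. For a test function $f$, let
\[
\grad f:=\Big(-\sum_{x\in\mu}\nabla_xf(\mu),\ \nabla_yf(\mu+\delta_y)\Big),
\]
and let $\cP$ be the closure of the set of these fields for $\|\cdot\|_z$. With $\bxi:=(\xi,0)$, identity \eqref{e.GNZ} turns \eqref{e.def.sigma} into
\begin{equation}\label{e.dist}
\kappa\,\sigma=\dist(\bxi,\cP)^2 .
\end{equation}

The $n$-th difference of a field $F$ is the symmetric function
\[
\bD^nF(Y,\mu):=\big(D_YF_0,\ D_{Y\setminus y_1}F_1(y_1),\ldots,D_{Y\setminus y_n}F_1(y_n)\big)\in(\Rd)^{n+1}.
\]
The definition is made so that differences commute with gradients: with the convention \eqref{e.stationary},
\begin{equation}\label{e.commute}
\bD^n\grad f=\nabla_\bx\,D^nf .
\end{equation}
We also note that
\begin{equation}\label{e.norm.compare}
\|F\|_z\le\|\chi_0\,\bD^0F\|+\sqrt z\,\|\chi_{0,y}\,\bD^1F\| .
\end{equation}

\subsection{Configurations of finitely many spheres}
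Let $\cO_n\subseteq(\Rd)^{n+1}$ be the set of $\bx=(x_0,\ldots,x_n)$ such that $|x_i-x_j|>1$ for all $i\ne j$, and let $\Omega_n:=\{Y:(0,Y)\in\cO_n\}$. In any dimension $m$, we write $Q(\bq,r):=\bq+(-r,r)^m$. We fix a smooth partition of unity $\theta_\bq=\theta(\cdot-\bq)$, indexed by $\bq\in\Z^m$, with $\theta$ compactly supported in $Q(0,1)$.

\begin{lemma}\label{l.geometry}
Let $\cO$ be either $\cO_n$ or $\Omega_n$. Then $\cO$ is a uniformly Lipschitz open set. There are constants $r_0\ge1$ and $r_1\ge r_0+1$ such that, for every point $\bq$ and every smooth $w$, we have $|\cO\cap Q(\bq,r_0)|\ge1$ and
\begin{equation}\label{e.local.poincare}
\inf_{a\in\R}\|w-a\|_{L^2(\cO\cap Q(\bq,r_0+1))}\le C\|\nabla w\|_{L^2(\cO\cap Q(\bq,r_1))}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on the volume holds as soon as $(2r_0)^d\ge n|B_1|+1$, by placing the spheres one at a time. We prove the other claims in three steps.

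\textit{Step 1: Regularity of the boundary.} This goes back to \cite{ST}. Let $\bx^*\in\partial\cO_n$. Group the indices into the connected components of the graph whose edges are the pairs with $|x_i^*-x_j^*|<2$. Set $v_i:=x_i^*-x_{\iota(i)}^*$, where $\iota(i)$ is the smallest index in the group of $i$. Then $v_0=0$ and $1\le|\mathbf v|\le C$. For $i\ne j$ in the same group, the derivative of $|x_i-x_j|^2$ in the direction $\mathbf v$ equals $2|x_i^*-x_j^*|^2\ge2$ at $\bx^*$. In a ball of radius $c$ around $\bx^*$, this derivative stays above $1$, the full gradient is bounded by $C$, and spheres from different groups do not touch. In a neighborhood of $\bx^*$ of fixed size, $\cO_n$ is thus an intersection of epigraphs of $C$-Lipschitz functions, all in the direction $\mathbf v$. It is then itself such an epigraph. Since $v_0=0$, the same argument applies to $\Omega_n$.

\textit{Step 2: Short paths.} We claim that two points of $\cO$ at distance at most $r$ are joined in $\cO$ by a path of length at most $C(r)$. It suffices to treat $\cO_n$, since subtracting $x_0$ turns a path in $\cO_n$ into a path in $\Omega_n$.

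We first note that $\cO_n$ is connected. As $d\ge2$, any two of its points are joined by a path along which the centers remain distinct. A large dilation of this path lies in $\cO_n$, and dilations by factors larger than $1$ preserve $\cO_n$.

Suppose now that the claim fails along a sequence of pairs $(\bx^k,\tilde\bx^k)$. After extraction, each $\tilde x_i^k-x_i^k$ converges, and each $x_i^k-x_j^k$ either converges or tends to infinity. This splits the indices into groups that drift apart. Up to a translation, the two configurations of each group converge to points in the closure of a connected Lipschitz domain. They are therefore joined by paths of bounded length. For large $k$, the paths of different groups do not interfere, and we reach a contradiction.

\textit{Step 3: Chaining.} By Step 1, there is $\delta>0$ such that for every $\bx\in\cO$, we have $|\cO\cap B(\bx,\delta)|\ge c$ and
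\[
\inf_a\|w-a\|_{L^2(\cO\cap B(\bx,2\delta))}\le C\|\nabla w\|_{L^2(\cO\cap B(\bx,1))}.
\]
The right side thus also controls the difference between the means of $w$ over $\cO\cap B(\bx,\delta)$ and $\cO\cap B(\bx',\delta)$, for $\bx'\in\cO\cap B(\bx,\delta)$. We cover $\cO\cap Q(\bq,r_0+1)$ by $C$ such balls, and join any two of them by a chain of $C$ such balls using Step 2. This gives \eqref{e.local.poincare}.
\end{proof}

Let $\sL_n$ be the space of symmetric functions in $L^2((\Rd)^n;(\Rd)^{n+1})$ that vanish outside $\Omega_n$. Let $\sG_n\subseteq\sL_n$ be the closure of the set of $\1_{\Omega_n}\nabla_\bx w$, for symmetric $w\in C_c^\infty((\Rd)^n)$. In particular, $\sL_0=\Rd$ and $\sG_0=\{0\}$.

\begin{lemma}\label{l.extension}
For $n\ge1$, there is a bounded linear map $\sE$ from $\sG_n$ into the $L^2$ closure of $\{\nabla_\bx w:\ w\in C_c^\infty((\Rd)^n)\text{ symmetric}\}$ such that $\sE g=g$ on $\Omega_n$.
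\end{lemma}

\begin{proof}
Let $w\in C_c^\infty$ be symmetric, let $w_\bq$ be its mean over $\Omega_n\cap Q(\bq,r_0)$, and let $\bar w:=\sum_{\bq\in\Z^{dn}}w_\bq\theta_\bq$. On the cube $\bq+[0,1]^{dn}$, we have
\[
\nabla\bar w=\sum_{\bq'}(w_{\bq'}-w_\bq)\nabla\theta_{\bq'},\qquad w-\bar w=\sum_{\bq'}(w-w_{\bq'})\theta_{\bq'},
\]
with sums over $|\bq'-\bq|_\infty\le1$. Summing the squares of \eqref{e.local.poincare} over $\bq$ yields
\[
\|\nabla\bar w\|_{L^2(\R^{dn})}+\|w-\bar w\|_{H^1(\Omega_n)}\le C\|\nabla w\|_{L^2(\Omega_n)}.
\]
Since $\Omega_n$ is uniformly Lipschitz, there is a bounded linear extension operator $S:H^1(\Omega_n)\to H^1(\R^{dn})$ \cite[Chapter~VI]{Stein}. Let $\tilde w\in H^1(\R^{dn})$ be the symmetrization of $\bar w+S(w-\bar w)$. We set $\sE(\1_{\Omega_n}\nabla_\bx w):=\nabla_\bx\tilde w$, and extend $\sE$ by continuity.
\end{proof}

\section{Upper bound}
\label{s.upper}

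In this section we construct an approximate corrector of degree $N$ that depends analytically on $z$.

\subsection{Centered polynomials}
Define functions $\check k_n$ on $(\Rd)^n$ recursively by $\check k_0=k_0=1$ and
\begin{equation}\label{e.inverse}
\sum_{I\subseteq\{1,\ldots,n\}}k_{|I|}(Y_I)\,\check k_{n-|I|}(Y_{I^c})=0\qquad(n\ge1).
\end{equation}
They are symmetric and translation invariant, and $|\check k_n|\le Cz^n$. For a bounded symmetric function $w$ on $(\Rd)^n$ with bounded support, we set
\begin{equation}\label{e.def.A}
A_nw(\mu):=\sum_{j=0}^n\frac1{j!\,(n-j)!}\sum_{Y}\int w(Y,Z)\,\check k_{n-j}(Z)\,\d Z,
\end{equation}
where $Y$ runs over $j$-tuples of distinct atoms of $\mu$. From \eqref{e.inverse} and \eqref{e.def.A}, we have for $n\ge1$ that
\begin{equation}\label{e.appell}
\E[A_nw]=0,\qquad D_yA_nw=A_{n-1}\big(w(y,\cdot)\big).
\end{equation}
For a function $u$ of one variable, they also give the identity of formal power series
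\begin{equation}\label{e.generating}
\sum_{n\ge0}s^nA_n(u^{\otimes n})=\frac{\prod_{x\in\mu}(1+su(x))}{\E\big[\prod_{x\in\mu}(1+su(x))\big]}.
\end{equation}
For a symmetric $H=(H^0,\ldots,H^n)$, we define the field
\[
\bA_nH:=\big(A_nH^0,\ A_{n-1}(H^1(y,\cdot))\big),
\]
whose second component is $0$ if $n=0$. In particular, $\bA_0\xi=\bxi$. For symmetric $w\in C_c^\infty$, the function $A_nw$ is a polynomial of degree at most $n$, and
\begin{equation}\label{e.grad.A}
\grad A_nw=\bA_n\nabla_\bx w .
\end{equation}
For the second component, this follows from \eqref{e.appell}. For the first, we use that $\check k_{n-j}$ is translation invariant, so that the sum of the derivatives of $w$ in the variables $Z$ integrates to zero in \eqref{e.def.A}.

\begin{lemma}\label{l.gram}
The map $\bA_n$ extends by continuity to all symmetric $H\in L^2$. We have $\bD^n\bA_nH=H$, and $\bD^m\bA_nH=0$ for $m>n$. For $m<n$,
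\begin{equation}\label{e.DA}
\E[\bD^m\bA_nH]=0,\qquad\|\bD^m\bA_nH\|\le Cz^{(n-m)/2}\|H\| .
\end{equation}
Moreover, the bilinear forms $\sB_{n,n'}[H,H']:=\langle\bA_nH,\bA_{n'}H'\rangle_z$ are given by power series in $z$ that converge in operator norm near $0$, and
\begin{equation}\label{e.orders}
\sB_{n,n'}=O(z^{\max(n,n')}),\qquad\sB_{n,n}[H,H']=\frac{z^n}{n!}\int_{\Omega_n}H\cdot H'+O(z^{n+1})\|H\|\|H'\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the empty tuple, or $(0)$, or $(0,y)$ with $|y|>1$. We first study the scalar forms
\[
\beta^S_{n,n'}[w,w']:=\E[\chi_S\,A_nw\,A_{n'}w'].
\]

\textit{Step 1: Connected terms.} Let $b$ be the indicator of the set of points at distance at most $1$ from $S$, so that $\chi_S=\prod_{x\in\mu}(1-b(x))$. We combine \eqref{e.generating} with \eqref{e.mayer}, applied with $1+\eta$ equal to $(1-b)(1+su)(1+tv)$, to $1+su$ and to $1+tv$. This gives
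\begin{equation}\label{e.exp}
\sum_{n,n'\ge0}s^nt^{n'}\beta^S_{n,n'}[u^{\otimes n},v^{\otimes n'}]=\exp\Big(\sum_{p,q\ge0}s^pt^q\,W_{p,q}[u^{\otimes p},v^{\otimes q}]\Big),
\end{equation}
where
\[
W_{p,q}[w,w']:=\sum_{m\ge1}\frac{z^m}{m!}\sum_{|I|=p,\,|J|=q}\int U_m(X)\Big(\prod_{i=1}^m(1-b(x_i))-\1_{\{pq=0\}}\Big)w(X_I)\,w'(X_J)\,\d X,
\]
and $I,J$ run over subsets of $\{1,\ldots,m\}$. If $p,q\ge1$, the Cauchy--Schwarz inequality for the measure $|U_m|\,\d X$ and \eqref{e.tree} bound each integral by $C(d)^mm!\,\|w\|\|w'\|$. If $pq=0$, the factor in parentheses is at most $\sum_ib(x_i)$ in absolute value. The same bound then follows, with $b(x_i)$ playing the role of the missing function. There are at most $4^m$ pairs $(I,J)$, and none unless $m\ge\max(p,q)$. Hence $W_{p,q}$ is a norm-convergent power series of bounded forms on $L^2\times L^2$ that vanishes to order $\max(p,q)$. All the bounds are uniform in $S$.

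\textit{Step 2: Products.} By \eqref{e.exp}, the form $\beta^S_{n,n'}$ agrees on tensor powers with $e^{W_{0,0}}$ times a finite linear combination of tensor products $\bigotimes_iW_{p_i,q_i}$, where $\sum p_i=n$ and $\sum q_i=n'$. This identity extends to all symmetric kernels with bounded support by polarization and density. (The map $A_n$ is continuous on $L^2$ of a bounded set, since such a set contains a bounded number of atoms.) Tensor products of bounded forms on Hilbert spaces are bounded, and $\sum\max(p_i,q_i)\ge\max(n,n')$. Thus $\beta^S_{n,n'}$ is a norm-convergent series that vanishes to order $\max(n,n')$, uniformly in $S$.

To identify the coefficient of $z^n$ in $\beta^S_{n,n}$, we may fix bounded kernels with bounded support. The term indexed by $j$ in \eqref{e.def.A} then has $L^2(\P)$ norm $O(z^{n-j/2})$, so only $j=n$ contributes. In the product of the two terms with $j=n$, distinct sets of atoms contribute $O(z^{n+1})$ by \eqref{e.corr}. By \eqref{e.GNZ}, the coefficient is therefore $\frac1{n!}\int ww'$, where the integral is over those $Y$ for which the spheres at $S$ and $Y$ do not overlap.

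\textit{Step 3: Conclusion.} Taking $S$ empty gives $\|A_nw\|\le Cz^{n/2}\|w\|$. Together with \eqref{e.appell}, this proves the claims on $\bD^m\bA_n$. The remaining claims follow from
\[
\sB_{n,n'}[H,H']=\beta^{(0)}_{n,n'}[H^0,H'^0]+z\int_{|y|>1}\beta^{(0,y)}_{n-1,n'-1}[H^1(y,\cdot),H'^1(y,\cdot)]\,\d y,
\]
in which the last term is absent if $nn'=0$, and from the symmetry of $H$ and $H'$.
\end{proof}

\subsection{The approximate corrector}
We now minimize the energy over centered polynomials.

\begin{proposition}\label{p.corrector}
Let $N\ge1$. There exist $g_n\in\sG_n$, for $1\le n\le N$, analytic in $z$ near $0$, such that the field
\begin{equation}\label{e.def.G}
G:=\bxi+\sum_{n=1}^N\bA_n\sE g_n
\end{equation}
satisfies
\begin{equation}\label{e.galerkin}
\langle G,\bA_n\sE g\rangle_z=0\qquad\text{for all }1\le n\le N\text{ and }g\in\sG_n .
\end{equation}
The function $\sigma_N:=\|G\|_z^2/\kappa$ is analytic near $z=0$, equals $1$ there, and
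\begin{equation}\label{e.gap}
\kappa\,(\sigma_N-\sigma)=\dist(G,\cP^\perp)^2\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
We multiply the $n$-th equation in \eqref{e.galerkin} by $n!\,z^{-n}$. By the Riesz representation theorem, the system takes the form
\begin{equation}\label{e.system}
\sum_{n'=1}^NM_{n,n'}(z)\,g_{n'}=b_n(z)\qquad(1\le n\le N),
\end{equation}
with $M_{n,n'}(z):\sG_{n'}\to\sG_n$ and $b_n(z)\in\sG_n$. By Lemma~\ref{l.gram}, these are analytic at $0$, we have $M_{n,n}(0)=\mathrm{Id}$, and $M_{n,n'}(0)=0$ for $n'>n$. Thus $M(0)$ is triangular and invertible, and \eqref{e.system} has an analytic solution near $0$. The claims on $\sigma_N$ at $z=0$ follow from Lemma~\ref{l.gram} as well.

By \eqref{e.grad.A} and Lemma~\ref{l.extension}, each $\bA_n\sE g$ is a limit of gradients of polynomials of degree at most $n$, so it lies in $\cP$. Hence $\kappa\sigma=\dist(G,\cP)^2$ by \eqref{e.dist}, and \eqref{e.gap} is Pythagoras' theorem.
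\end{proof}

\begin{remark}\label{r.coeff}The Taylor coefficients of the $g_n$ are obtained recursively from \eqref{e.system}, by inverting $M(0)$. Each step amounts to finding $g\in\sG_n$ such that $\int_{\Omega_n}g\cdot g'$ equals a known linear form of $g'\in\sG_n$. This is a Neumann problem for the Laplacian on $\cO_n$, posed for translation-invariant functions.
\end{remark}

\subsection{The first-order term}
The next computation is the classical one from \cite{AF,HHK,LD}, in our notation.

\begin{lemma}\label{l.first}
We have $\sigma_1=1-\dfrac{|B_1|}{2(d-1)}\,z+O(z^2)$.
\end{lemma}

\begin{proof}
Since $A_1u=\sum_{x\in\mu}u(x)-z\kappa\int u$, identity \eqref{e.GNZ} and Lemma~\ref{l.gram} give
\[
\E[\chi_0A_1u]=z\int u(y)\big(\E[\chi_{0,y}]-\kappa^2\big)\,\d y=-z\int_{B_1}u+O(z^2)\|u\| .
\]
For $g\in\sG_1$, we write $\sE g=(-\nabla w,\nabla w)$ and obtain
\begin{equation}\label{e.B01}
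\langle\bxi,\bA_1\sE g\rangle_z=z\int_{B_1}\xi\cdot\nabla w+O(z^2)\|g\|=z\int_{\partial B_1}w\;\xi\cdot y+O(z^2)\|g\| .
\end{equation}
At $z=0$, equation \eqref{e.system} therefore says that the potential $w$ of $g_1$ satisfies
\[
2\int_{|y|>1}\nabla w\cdot\nabla w'+\int_{\partial B_1}w'\,\xi\cdot y=0\qquad\text{for all }w'\in C_c^\infty(\Rd).
\]
The solution is $w(y)=-\xi\cdot y\,/\,(2(d-1)|y|^d)$ for $|y|\ge1$, and it satisfies $\int_{\partial B_1}w\;\xi\cdot y=-|B_1|/(2(d-1))$. By \eqref{e.galerkin}, we have $\kappa\sigma_1=\kappa+\langle\bxi,\bA_1\sE g_1\rangle_z$, and we conclude with \eqref{e.B01}.
\end{proof}

\section{Lower bound}
\label{s.lower}

\subsection{Main strategy}
We aim to prove the following bound.

\begin{proposition}\label{p.lower}
For every $N\ge1$, the field $G$ in \eqref{e.def.G} satisfies
\[
\dist(G,\cP^\perp)\le Cz^{(N+1)/2}.
\]
\end{proposition}

We thus need a large supply of elements of $\cP^\perp$. An element of $\sL_n$ that is orthogonal to $\sG_n$ is a divergence-free flow of $n+1$ spheres in empty space. The next result adapts such a flow to the presence of all the other spheres.

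\begin{proposition}[Key estimate]\label{p.key}
For each $n\ge0$, there is a linear map $\cT$ from $\sL_n$ to the symmetric elements of $\cD_n$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\cT h(Y,\mu)=0$ whenever $\chi_{0,Y}(\mu)=0$.
\item[(ii)] For every $j\ge0$, we have $\|D^j\cT h\|\le C_j\|h\|$. Moreover, $\|\cT h-h\|\le\eps(z)\|h\|$, where $\eps(z)\to0$ as $z\to0$.
\item[(iii)] If $h$ is orthogonal to $\sG_n$, then for every test function $f$,
\[
\int_{(\Rd)^n}\E\big[\cT h\cdot\bD^n\grad f\big]\,\d Y=0 .
\]
\end{enumerate}
\end{proposition}

We prove this in Subsection~\ref{ss.reroute}. In Subsection~\ref{ss.ibp}, we integrate by parts in (iii) to obtain elements of $\cP^\perp$. In Subsection~\ref{ss.lower}, we approximate $G$ by such elements, by matching the averages of the differences up to order $N$.

\subsection{Proof of the key estimate}\label{ss.reroute}
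We first describe the obstacles on a grid. In this subsection, distances and diameters are taken in the $\ell^\infty$ norm. Two sites of $\Z^d$ are \emph{adjacent} if they are at distance $1$. A site is \emph{blocked} if $\mu$ has an atom within distance $r_1+1$ of it, with $r_1$ as in Lemma~\ref{l.geometry} for $\cO_n$. A \emph{cluster} is a connected component, for this adjacency, of the set of blocked sites. A cluster $K$ is \emph{close to} $q\in\Z^d$ if $\dist(q,K)\le\diam K+1$.

For $j\ge0$, let $R_j(q)=R_j(q,\mu)$ be the smallest integer $r\ge1$ with the following property: for every tuple $Z$ of at most $j$ points, all clusters of $\mu+\delta_Z$ that are close to $q$ are contained in $q+[-r,r]^d$.

\begin{lemma}\label{l.radius}
For $z$ below a threshold that depends only on $d$ and $n$, all moments of $R_j(q)$ are bounded uniformly in $z$. Moreover, suppose that $H(\mu)$ depends only on the clusters that are close to one of the sites $q_0,\ldots,q_n$. For $Z\in(\Rd)^j$, we then have $D_ZH(\mu)=0$, unless each point of $Z$ lies within distance $R_j(q_i)+r_1+2$ of $q_i$ for some $i$.
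\end{lemma}

\begin{proof}
Suppose that $R_j(q)>r$. Then for some $Z$ and some integer $s\ge(r-1)/2$, there is a self-avoiding path of $s$ steps, starting within distance $2s+1$ of $q$, whose sites are blocked for $\mu+\delta_Z$. At least $s-Cj$ of these sites are blocked for $\mu$. Among them, we can select $c(s-Cj)$ sites whose neighborhoods of radius $r_1+1$ are disjoint. By \eqref{e.corr} and a union bound over the path and the selected sites, we have for $r\ge C(j+1)$ and small $z$ that
\[
\P[R_j(q)>r]\le\sum_{s\ge(r-1)/2}Cs^d\,3^{ds}\,2^{s+1}(Cz)^{cs/2}\le Ce^{-r}.
\]

Now let $y$ be a point of $Z$ that violates the stated condition, and let $Z'$ be any subset of the other points of $Z$. A cluster close to $q_i$ for $\mu+\delta_{Z'}$ or for $\mu+\delta_{Z'}+\delta_y$ lies within distance $R_j(q_i)$ of $q_i$. It therefore neither contains nor touches a site blocked by $y$, so it is a cluster for both configurations. Hence $D_yH(\mu+\delta_{Z'})=0$ for all such $Z'$, and $D_ZH(\mu)=0$.
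\end{proof}

We only consider configurations for which all the $R_j(q)$ are finite. These have full probability, and the property is preserved when finitely many points are added or removed.

The \emph{hull} of a cluster $K$ is the set of sites from which every nearest-neighbor path to infinity meets $K$. It lies in the bounding box of $K$. Thus, if the hull of $K$ contains $q$ or a site adjacent to $q$, then $K$ is close to $q$. We call a site \emph{bad} if it lies in some hull, and \emph{good} otherwise. Good sites are not blocked.

Let $K^+$ be the set of sites within distance $1$ of $K$. It is connected by nearest-neighbor steps, and it avoids every other cluster $K'$. It is therefore either disjoint from the hull of $K'$, or contained in it together with the hull of $K$. It follows that two hulls are nested or disjoint, so each bad site lies in a unique maximal hull, which we call its \emph{island}. The \emph{shore} of an island is the set of sites outside of it and adjacent to it. If the island is the hull of $K$, then its shore lies in $K^+$. The same dichotomy and maximality show that the shore consists of good sites. Finally, the shore is connected, by the boundary connectivity lemma: the set of sites adjacent to a finite connected set $K\subseteq\Z^d$, and joined to infinity by a nearest-neighbor path avoiding $K$, is connected; see \cite[Lemma~2.23]{Kesten} and \cite{Timar}.

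We set $\pi(q):=q$ if $q$ is good. If $q$ is bad, we let $\pi(q)$ be the lexicographically first site on the shore of its island. Suppose that $|q-q'|_\infty\le1$. Then either both sites are good, or they lie in the same island, or one is on the shore of the island of the other. We accordingly join $\pi(q)$ to $\pi(q')$ by at most one step, by the trivial path, or by a self-avoiding path in the shore, chosen by a translation-invariant rule. This defines a path $\gamma(q,q')$ of good sites. It stays within distance $R_0(q)+1$ of $q$, and it depends only on the clusters close to $q$.

\begin{proof}[Proof of Proposition~\ref{p.key}]
Let $m:=d(n+1)$. We extend $h$ to $\R^m$ by \eqref{e.stationary}. We call $\bq=(q_0,\ldots,q_n)\in\Z^m$ \emph{good} if all the $q_i$ are good, and \emph{bad} otherwise, and we apply $\pi$ coordinatewise. By the definition of blocked sites,
\begin{equation}\label{e.free}
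\bp\text{ good and }\bx\in\cO_n\cap Q(\bp,r_1)\quad\Longrightarrow\quad\chi_\bx(\mu)=1 .
\end{equation}

\textit{Step 1: Elementary flows.} Let $s\in L^2$ have integral zero and vanish outside $\cO_n\cap Q(\bp,r_0+1)$. By \eqref{e.local.poincare} and the Riesz representation theorem, there is a vector field $\cB_\bp s$, vanishing outside $\cO_n\cap Q(\bp,r_1)$, such that
\[
\dv\cB_\bp s=s\quad\text{in }\R^m,\qquad\|\cB_\bp s\|_{L^2}\le C\|s\|_{L^2}.
\]
We take the solution of minimal norm, which is linear in $s$. Let $\omega_\bp$ be the uniform probability density on $\cO_n\cap Q(\bp,r_0)$.

For $|\bq-\bq'|_\infty\le1$, we follow the paths $\gamma(q_i,q_i')$ one coordinate after the other. This gives a path $\bp^0,\ldots,\bp^\ell$ of good points from $\pi(\bq)$ to $\pi(\bq')$. We set
\[
\Gamma_{\bq\bq'}:=\sum_{k=0}^{\ell-1}\cB_{\bp^k}\big(\omega_{\bp^k}-\omega_{\bp^{k+1}}\big),\qquad\text{so that}\qquad\dv\Gamma_{\bq\bq'}=\omega_{\pi(\bq)}-\omega_{\pi(\bq')}.
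\]

\textit{Step 2: Construction.} Let
\[
s_{\bq\bq'}:=h\cdot(\theta_{\bq'}\nabla\theta_\bq-\theta_\bq\nabla\theta_{\bq'}),\qquad a_{\bq\bq'}:=\int_{\R^m}s_{\bq\bq'} .
\]
These are antisymmetric in $(\bq,\bq')$, and vanish unless $|\bq-\bq'|_\infty\le1$. Let $\mathcal N$ be the set of pairs $(\bq,\bq')$ with $|\bq-\bq'|_\infty\le1$ that are not both good. We define $\Phi:=\sum_\bq\Phi_\bq$, where
\[
\Phi_\bq:=\1_{\{\bq\text{ good}\}}\Big(\theta_\bq h-\sum_{\bq'\text{ bad}}\cB_\bq(s_{\bq\bq'}-a_{\bq\bq'}\omega_\bq)\Big)-\frac12\sum_{\bq':(\bq,\bq')\in\mathcal N}a_{\bq\bq'}\Gamma_{\bq\bq'} .
\]
The sum over $\bq$ is locally finite, since a site lies on finitely many shores. By \eqref{e.free}, we have $\Phi(\bx,\mu)=0$ whenever $\chi_\bx(\mu)=0$.

For $t\in\Rd$, write $\bx+t:=(x_0+t,\ldots,x_n+t)$. The identity $\Phi(\bx+t,\tau_t\mu)=\Phi(\bx,\mu)$ holds for $t\in\Z^d$. We define $\cT h$ as the symmetrization of
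\[
(\bx,\mu)\mapsto\int_{[0,1)^d}\Phi(\bx+t,\tau_t\mu)\,\d t .
\]
This function satisfies \eqref{e.stationary} and property (i).

\textit{Step 3: Proof of (ii).} Fix $j$, and let $R(\bq):=\max_iR_j(q_i)$. For every $Z$ with at most $j$ points, the field $\Phi_\bq(\cdot,\mu+\delta_Z)$ vanishes outside $Q(\bq,CR(\bq))$. The paths involved have at most $CR(\bq)^d$ steps, so its $L^2$ norm is at most $CR(\bq)^d\|h\|_{L^2(Q(\bq,1))}$. Moreover, $\Phi_\bq$ depends only on the clusters close to $q_0,\ldots,q_n$. By Lemma~\ref{l.radius}, the set of $Z\in(\Rd)^j$ with $D_Z\Phi_\bq\ne0$ has volume at most $CR(\bq)^{dj}$, and
\begin{equation}\label{e.one.cell}
\E\iint(1+|\bx-\bq|)^{m+1}|D_Z\Phi_\bq(\bx)|^2\,\d\bx\,\d Z\le C\,\E\big[R(\bq)^C\big]\,\|h\|^2_{L^2(Q(\bq,1))}.
\end{equation}
The Cauchy--Schwarz inequality gives
\[
|D_Z\Phi(\bx)|^2\le C\sum_\bq(1+|\bx-\bq|)^{m+1}|D_Z\Phi_\bq(\bx)|^2 .
\]
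We take the expectation, and integrate over $x_0\in[0,1)^d$, $Y$ and $Z$. By Jensen's inequality, the left side then dominates $\|D^j\cT h\|^2$. On the right side, stationarity lets us restrict the sum to $q_0=0$ and integrate $x_0$ over $\Rd$ instead. By \eqref{e.one.cell} and Lemma~\ref{l.radius},
\[
\|D^j\cT h\|^2\le C\sum_{\bq:\,q_0=0}\|h\|^2_{L^2(Q(\bq,1))}\le C\|h\|^2 .
\]

We repeat this argument with $j=0$ for $\Phi-h=\sum_\bq(\Phi_\bq-\theta_\bq h)$. The term indexed by $\bq$ vanishes unless there is a cluster close to some $q_i$. For every $r$, this event has probability at most $C\,\P[R_0(0)>r]+Cr^dz$. Its probability thus tends to zero with $z$, uniformly in $\bq$. We insert its indicator in the expectation on the right side of \eqref{e.one.cell}, and the Cauchy--Schwarz inequality gives the second claim in (ii).

\textit{Step 4: Proof of (iii).} Suppose that $h\perp\sG_n$, and let $\zeta\in C_c^\infty(\R^m)$. Then
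\[
\int_{\R^m}h\cdot\nabla\zeta=\int_{\Omega_n}h\cdot\nabla_\bx w=0,
\]
where $w$ is the symmetrization of $Y\mapsto\int\zeta((0,Y)+t)\,\d t$. That is, $\dv h=0$ in $\R^m$. Consequently,
\[
\dv(\theta_\bq h)=h\cdot\nabla\theta_\bq=\sum_{\bq'}s_{\bq\bq'}\qquad\text{and}\qquad\sum_{\bq'}a_{\bq\bq'}=0 .
\]
In $\dv\Phi$, the terms $s_{\bq\bq'}$ with two good indices cancel by antisymmetry. Those with $\bq$ good and $\bq'$ bad are removed by the fields $\cB_\bq$. Using antisymmetry once more, we are left with
\[
\dv\Phi=\sum_{\bq\text{ good},\ \bq'\text{ bad}}a_{\bq\bq'}\,\omega_\bq-\sum_{(\bq,\bq')\in\mathcal N}a_{\bq\bq'}\,\omega_{\pi(\bq)}=-\sum_{\bq\text{ bad}}\omega_{\pi(\bq)}\sum_{\bq'}a_{\bq\bq'}=0 .
\]
Hence $\cT h(\cdot,\mu)$ is divergence-free, almost surely.

Let $f$ be a test function, let $u:=D^nf$ be extended by \eqref{e.stationary}, and let $\eta\in C_c^\infty(\Rd)$ have integral $1$. Since $f$ is local, $\bx\mapsto\eta(x_0)u(\bx,\mu)$ is smooth and compactly supported. By stationarity,
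\[
0=\E\int_{\R^m}\cT h\cdot\nabla_\bx\big(\eta(x_0)u\big)=\int\E[\cT h\cdot\nabla_\bx u]\,\d Y+\Big(\int\nabla\eta\Big)\cdot\int\E\big[(\cT h)^0\,u\big]\,\d Y .
\]
The last term vanishes, and \eqref{e.commute} gives (iii).
\end{proof}

\subsection{Integration by parts}\label{ss.ibp}
Call $\psi\in\cD_1$ \emph{admissible} if $\psi(y,\mu)=0$ whenever $\chi_y(\mu)=0$. Adding a point can only decrease $\chi_y$, so the differences $D_Z\psi$ of an admissible function have the same vanishing property. For admissible $\psi$ with bounded support in $y$, we set
\[
\cI\psi(\mu):=\sum_{y\in\mu}\psi(y,\mu-\delta_y)-z\int\psi(y,\mu)\,\d y .
\]
By \eqref{e.GNZ} and by direct inspection respectively, we have for $H\in\cD_0$ that
\begin{equation}\label{e.duality}
\E[H\,\cI\psi]=z\int\E[\psi(y)\,D_yH]\,\d y,\qquad D_x\cI\psi=\psi(x)+\cI(D_x\psi).
\end{equation}
We apply the first identity with $H=\cI\psi$, then the second, and then the first again. This gives the formula known for Poisson processes \cite{Last},
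\begin{equation}\label{e.isometry}
\E[(\cI\psi)^2]=z\|\psi\|^2+z^2\iint\E[D_x\psi(y)\,D_y\psi(x)]\,\d x\,\d y .
\end{equation}
In particular, $\|\cI\psi\|\le\sqrt z\|\psi\|+z\|D\psi\|$. Iterating \eqref{e.duality}, we also have for $X\in(\Rd)^m$ that
\begin{equation}\label{e.iterated}
D_X\cI\psi=\sum_{i=1}^mD_{X\setminus x_i}\psi(x_i)+\cI(D_X\psi),
\end{equation}
and therefore
\begin{equation}\label{e.I.bound}
\|D^m\cI\psi\|\le m\|D^{m-1}\psi\|+\sqrt z\,\|D^m\psi\|+z\|D^{m+1}\psi\| .
\end{equation}
By truncation in $y$, the operator $\cI$ and these relations extend to all admissible $\psi$. They also hold when $\psi$ has further parameters.

Suppose that $\psi\in\cD_n$ vanishes whenever $\chi_{0,Y}=0$. Applying $\cI$ in the last variable gives an element of $\cD_{n-1}$ with the same property. We can thus define $\cI^\ell\psi$ for $\ell\le n$. By induction on $\ell$, estimate \eqref{e.I.bound} gives
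\begin{equation}\label{e.Il.bound}
\|D^m\cI^\ell\psi\|\le Cz^{(\ell-m)_+/2}\sum_{j\le\ell+m}\|D^j\psi\| .
\end{equation}
If $\psi$ is symmetric in its last $\ell$ variables, then a second induction, based on \eqref{e.iterated} and \eqref{e.Il.bound}, gives
\begin{equation}\label{e.Il.top}
\|D^\ell\cI^\ell\psi-\ell!\,\psi\|\le C\sqrt z\sum_{j\le2\ell}\|D^j\psi\| .
\end{equation}

For $h\in\sL_n$, we now define the field
\[
\bJ_nh:=\Big(\frac1{n!}\,\cI^n(\cT h)^0,\ \frac1{(n-1)!}\,\cI^{n-1}(\cT h)^1\Big),
\]
whose second component is $0$ if $n=0$. From now on, $\eps(z)$ denotes a quantity that tends to zero with $z$, and that may change from line to line.

\begin{lemma}\label{l.J}
For every $h\in\sL_n$ and every field $F$, we have
\begin{equation}\label{e.J.dual}
\langle\bJ_nh,F\rangle_z=\frac{z^n}{n!}\int\E[\cT h\cdot\bD^nF]\,\d Y .
\end{equation}
In particular, $\bJ_nh\in\cP^\perp$ if $h\perp\sG_n$. Moreover, for every $m\ge0$,
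\begin{equation}\label{e.J.bounds}
\|\bD^m\bJ_nh\|\le Cz^{(n-m)_+/2}\|h\|,\qquad\|\bD^n\bJ_nh-h\|\le\eps(z)\|h\| .
\end{equation}
\end{lemma}

\begin{proof}
The two components of $\bJ_nh$ vanish where $\chi_0=0$ and $\chi_{0,y}=0$ respectively. By \eqref{e.duality},
\[
\langle\bJ_nh,F\rangle_z=\frac{z^n}{n!}\int\E\Big[(\cT h)^0\cdot D_YF_0+n\,(\cT h)^1\cdot D_{Y\setminus y_1}F_1(y_1)\Big]\,\d Y,
\]
which is \eqref{e.J.dual} since $\cT h$ is symmetric. The other claims follow from Proposition~\ref{p.key}, \eqref{e.Il.bound} and \eqref{e.Il.top}.
\end{proof}

We also need to know that a field is nearly determined by the averages of its first few differences. For a field $F$, we define $\Pi_mF\in\sL_m$ by
\[
\Pi_mF(Y):=\E\big[\chi_{0,Y}\,\bD^mF(Y)\big].
\]

\begin{lemma}\label{l.taylor}
If $N\ge1$ and $\Pi_mF=0$ for all $0\le m\le N$, then
\[
\|F\|_z\le Cz^{(N+1)/2}\,\|\bD^{N+1}F\| .
\]
\end{lemma}

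\begin{proof}
\textit{Step 1: Poincar\'e inequality.} Assume that $z|B_1|\le1/2$. We claim that for every tuple $S$ and every $H\in\cD_0$ with $\E[\chi_SH]=0$,
\begin{equation}\label{e.poincare}
\E[\chi_SH^2]\le2z\int\E\big[\chi_{S,y}\,(D_yH)^2\big]\,\d y .
\end{equation}
This is the known spectral gap of the Glauber dynamics \cite{Wu,KL,BCDP}. We recall the short argument.

Condition on $\chi_S=1$ and on the configuration outside a large ball. The conditional law is the hard-sphere Gibbs measure in a bounded set $\Lambda$, and it satisfies \eqref{e.GNZ}, hence \eqref{e.isometry}, with integrals over $\Lambda$. For this measure, let $\psi(y):=\chi_yD_yH$ and $LH:=\cI\psi$. The operator $L$ is bounded and self-adjoint, we have $\E[H\,LH]=z\|\psi\|^2$, and the kernel of $L$ consists of the constants. The product $D_x\psi(y)\,D_y\psi(x)$ equals $\chi_{x,y}(D_xD_yH)^2$ if $|x-y|>1$, and equals $\psi(x)\psi(y)$ otherwise. Thus \eqref{e.isometry} gives
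\[
\E[(LH)^2]\ge(1-z|B_1|)\,\E[H\,LH],
\]
so the conditional variance of $H$ is at most $2z\|\psi\|^2$. We average over the outside configuration and let the ball grow. Since the tail $\sigma$-algebra is trivial, we obtain \eqref{e.poincare}.

\textit{Step 2: Iteration.} For $m\le N$, we apply \eqref{e.poincare} to the components of $\bD^mF(Y)$, with $S=(0,Y)$, and integrate over $Y$. The vector $D_y\bD^mF(Y)$ consists of the first $m+1$ components of $\bD^{m+1}F(Y,y)$. Hence
\[
\|\chi_{0,Y}\,\bD^mF\|\le\sqrt{2z}\ \|\chi_{0,Y,y}\,\bD^{m+1}F\| .
\]
We iterate this and conclude with \eqref{e.norm.compare}.
\end{proof}

\subsection{Proof of the lower bound}\label{ss.lower}

\begin{proof}[Proof of Proposition~\ref{p.lower}]
For $h=(h_0,\ldots,h_N)\in\bigoplus_{n=0}^N\sL_n$, we write $\bJ h:=\sum_n\bJ_nh_n$.

\textit{Step 1: Matching the averages.} Consider the operator on $\bigoplus_{n=0}^N\sL_n$ with blocks $\Pi_m\bJ_n$. By \eqref{e.J.bounds}, all blocks have norm at most $C$, and those with $m<n$ have norm at most $C\sqrt z$. Since $\E[\chi_{0,Y}]\ge1-Cz$ on $\Omega_n$, we also have $\|\Pi_n\bJ_n-\mathrm{Id}\|\le\eps(z)$. This operator is thus a small perturbation of a bounded triangular operator with identity diagonal, and its inverse has norm at most $C$.

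The $g_n$ in \eqref{e.def.G} stay bounded as $z\to0$, so Lemma~\ref{l.gram} gives $\|\Pi_mG\|\le C$ and $\bD^{N+1}G=0$. We can therefore find $h$ with $\|h_n\|\le C$ such that $\Pi_m(G-\bJ h)=0$ for all $m\le N$. By Lemma~\ref{l.taylor} and \eqref{e.J.bounds},
\begin{equation}\label{e.close}
\|G-\bJ h\|_z\le Cz^{(N+1)/2}\,\|\bD^{N+1}\bJ h\|\le Cz^{(N+1)/2}.
\end{equation}

\textit{Step 2: Testing the gradient part.} We write $h_n=h_n'+e_n$, with $e_n\in\sG_n$ and $h_n'\perp\sG_n$. Note that $e_0=0$, and that $\bJ h'\in\cP^\perp$ by Lemma~\ref{l.J}. We set
\[
|e|^2:=\sum_{n=1}^N\frac{z^n}{n!}\|e_n\|^2,\qquad P:=\sum_{m=1}^N\bA_m\sE e_m\in\cP .
\]
By \eqref{e.norm.compare}, \eqref{e.orders} and \eqref{e.J.bounds},
\begin{equation}\label{e.P.bound}
\|P\|_z+\|\bJ e\|_z\le C|e| .
\end{equation}
We compute $\langle\bJ_ne_n,\bA_m\sE e_m\rangle_z$ using \eqref{e.J.dual} and Lemma~\ref{l.gram}. For $m<n$, it vanishes. For $m=n$, it equals
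\[
\frac{z^n}{n!}\int\E[\cT e_n]\cdot\sE e_n\ge(1-\eps(z))\,\frac{z^n}{n!}\|e_n\|^2,
\]
because $\sE e_n=e_n$ on $\Omega_n$ and $e_n$ vanishes elsewhere. For $m>n$, the function $\bD^n\bA_m\sE e_m$ has mean zero, so we can replace $\cT e_n$ by $\cT e_n-e_n$. By \eqref{e.DA}, the term is then at most $\eps(z)z^{(n+m)/2}\|e_n\|\|e_m\|$ in absolute value. Summing over $m$ and $n$, we obtain for small $z$ that
\begin{equation}\label{e.coercive}
\langle\bJ e,P\rangle_z\ge\tfrac12|e|^2 .
\end{equation}

\textit{Step 3: Conclusion.} We have $\langle\bJ h',P\rangle_z=0$, and $\langle G,P\rangle_z=0$ by \eqref{e.galerkin}. Therefore, by \eqref{e.close}, \eqref{e.P.bound} and \eqref{e.coercive},
\[
\tfrac12|e|^2\le\langle\bJ h-G,P\rangle_z\le Cz^{(N+1)/2}|e| .
\]
Thus $|e|\le Cz^{(N+1)/2}$, and
\[
\dist(G,\cP^\perp)\le\|G-\bJ h'\|_z\le\|G-\bJ h\|_z+\|\bJ e\|_z\le Cz^{(N+1)/2}.\qedhere
\]
\end{proof}

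\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By \eqref{e.gap} and Proposition~\ref{p.lower}, we have for each $N\ge1$ and small $z$ that
\begin{equation}\label{e.sandwich}
0\le\sigma_N-\sigma\le Cz^{N+1}\le C\varphi^{N+1}.
\end{equation}
The function $\sigma_N$ is analytic in $z$ near $0$, hence in $\varphi$, and equals $1$ at the origin. By \eqref{e.sandwich}, its Taylor coefficient of order $k$ in $\varphi$ is the same for all $N\ge k$. Calling this coefficient $c_k$, we obtain \eqref{e.main} for $\varphi$ below a threshold that depends on $N$ and $d$.

The field $G-\bxi$ is a limit of gradients of polynomials of degree at most $N$. The infimum over such polynomials in \eqref{e.def.sigma} therefore lies between $\sigma$ and $\sigma_N$, and \eqref{e.sandwich} gives the second claim. Both infima lie in $[0,1]$, so the two estimates extend to $(0,\varphi_0]$ after enlarging the constant.
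\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.first}]
We combine \eqref{e.sandwich} for $N=1$ with Lemma~\ref{l.first}, and use that $|B_1|z=2^d\varphi+O(\varphi^2)$ by \eqref{e.phi}.
\end{proof}

\end{document}
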